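\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Connecting geometric helices by descent]
{Connecting geometric helices on del Pezzo surfaces by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
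We give a short proof of the theorem of Bousseau and of Nordskova--Van den Bergh
that tilting connects all geometric helices on a del Pezzo surface. Each helix
determines a convex polytope. When the polytopes of two helices overlap, a linear
program in the plane finds a tilt that lowers an intersection number between the
helices, and the polytopes obtained by tilting one explicit helix fill the whole
space. The proof needs no classification of polygons, no birational geometry of
the mirror and no computer search. It also shows that tensoring by line bundles
can be dropped from the list of operations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
Fix a complex del Pezzo surface $Z$, with canonical bundle $\omega$, bounded
derived category $D(Z)$, and Grothendieck group $K(Z)$ of rank $n$. A sequence
$\bH=(E_i)_{i\in\bZ}$ in $D(Z)$ is a \emph{helix} if
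$E_{i+n}=E_i\otimes\omega^{-1}$ and every \emph{thread}
$(E_{i+1},\dots,E_{i+n})$ is a full exceptional collection. It is
\emph{geometric} if $\Hom^k(E_i,E_j)=0$ whenever $i<j$ and $k\neq0$.

A geometric helix presents the derived category of the total space of $\omega$
by a quiver with potential. Bridgeland and Stern \cite{BS} lifted the mutations
of this quiver to operations on helices, called \emph{tilts}, which we recall in
\S\ref{sec_tilts}. Four simpler operations leave the quiver unchanged:
\emph{rotation} of the indices, a common \emph{shift} in $D(Z)$,
\emph{orthogonal reordering}, which permutes consecutive mutually orthogonal
members periodically, and tensoring by a line bundle. Bousseau
\cite[Theorem 1.1]{Bou} and, independently, Nordskova and Van den Bergh
\cite{NvdB} proved that these five operations connect all geometric helices on
$Z$. This is the main step in showing that mutations connect the non-commutative
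crepant resolutions of the completed anticanonical cone over $Z$.

We give an elementary proof of their theorem, in a slightly stronger form which
does not use tensor products.

\begin{theorem}\label{thm_intro}
On a del Pezzo surface, one can pass from any geometric helix to any other by
finitely many rotations, shifts, orthogonal reorderings and tilts.
\end{theorem}

\subsection{Structure of the proof}
After a shift, a geometric helix $\bH$ consists of vector bundles. In
\S\ref{sec_helices} we attach to it the convex hull $\Delta(\bH)$ of the points
$c_1(E_i)/r(E_i)$ in $V=(\Pic(Z)\otimes\bR)/\bR K_Z$. The theorem follows from
two statements.
\begin{itemize}
\item[(A)] Two helices whose polytopes share an interior point are connected.
\item[(B)] There is a helix $\bH_0$ such that the polytopes of the helices
connected to $\bH_0$ cover $V$.
\end{itemize}

Statement (A) is the heart of the paper, and its proof in \S\ref{sec_descent} is
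the same for all $Z$. We define an integer $h(X,Y)$ for exceptional bundles $X$
and $Y$, and prove one inequality for it by comparing two piecewise linear
functions of the slope. Together with linear programming in dimension two, the
inequality gives a tilt of the first helix that lowers its total intersection
number with the second and keeps a chosen common point in the polytope.

Statement (B) is proved in \S\ref{sec_cover} from one example on each surface.
In degree at most six we take a helix whose quiver has no multiple arrows, and
reflect its polytope across any facet by at most four tilts. In higher degree
$\dim V\leq2$, and translates of one polytope suffice. We combine (A) and (B) in
\S\ref{sec_final}.

Besides standard facts on surfaces and exceptional collections, we use two
results: the description of exceptional objects on $Z$
(Theorem~\ref{thm_exceptional}) and the existence of tilts
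(Theorem~\ref{thm_BS}).

\subsection{Related works}

\subsubsection{Earlier proofs}
Both earlier proofs first classify the Gram matrices of geometric helices up to
tilting, and then realize a Weyl group by tilts. In \cite{Bou}, the first step
refines the classification of T-polygons \cite{KNP,Lutz}, and both steps use the
factorization of birational maps of log Calabi--Yau surfaces \cite{Blanc,HK}. In
\cite{NvdB}, the collections whose total rank no tilt can lower are classified
by means of their Hille--Perling polygons, and are then connected by a computer
search. Mizuno \cite{Miz2} has recently given a combinatorial proof of the
factorization, following the Sarkisov program. We use none of these results, nor
the transitivity of the braid group action on exceptional collections \cite{KO}.
Note that $\Delta(\bH)$ has dimension $n-3$ and is not the polygon of
\cite{Bou,NvdB}.

\subsubsection{Borrowed ideas}
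The slope criterion of Lemma~\ref{lem_slopes} appears in \cite{Bou,NvdB}, and we
prove it as in \cite{NvdB}, by the restriction argument of \cite{KO}. The
mutation rule of Lemma~\ref{lem_mutation} is from \cite{BS}. Producing a
reflection by conjugating a transposition with mutations is an idea of
\cite{BGM,Miz,Bou}. The examples in \S\ref{sec_examples} are standard
augmentations in the sense of Hille--Perling \cite{HP} and three-block
collections of Karpov--Nogin \cite{KN}. The number $h$ is modelled on the
intersection number of exceptional curves on the mirror surface of \cite{Bou},
and on the compatibility degree of cluster theory \cite{FZ}. Lowering it is
analogous to flipping a triangulation so as to reduce its crossings with another
one. The Wronskian argument in Proposition~\ref{prop_key} is Sturm's comparison
argument.

\section{Geometric helices and tilting operations}\label{sec_helices}

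In this section, we recall what we need about helices and tilts, and define the
polytope of a helix.

\subsection{Exceptional bundles and slopes}
Put $\kappa=K_Z^2$ and $[t]_+=\max(t,0)$. We use the same symbol for an object
and its class in $K(Z)$. We write $r$ for the rank, $d=-K_Z\cdot c_1$ for the
degree and $\mu=d/r$ for the slope. A \emph{twist} of $X$ is an object
$X\otimes\omega^k$; tensoring by $\omega^{-1}$ raises slopes by $\kappa$. Serre
duality gives $\chi(\alpha,\beta)=\chi(\beta,\alpha\otimes\omega)$, and
Riemann--Roch gives
\begin{align}
\langle\alpha,\beta\rangle&:=\chi(\alpha,\beta)-\chi(\beta,\alpha)
 =r(\alpha)d(\beta)-r(\beta)d(\alpha),\label{eq_skew}\\
\chi(\beta,\alpha)&=r(\beta)\chi(\cO_Z,\alpha)-c_1(\beta)\cdot c_1(\alpha)
 \qquad\text{if } r(\alpha)=0.\label{eq_RR}
\end{align}

\begin{theorem}[{\cite[Propositions 2.9, 2.10]{KO}, \cite[2.4]{Gor}}]
\label{thm_exceptional}
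Up to shift, an exceptional object of $D(Z)$ is either a $\mu$-stable vector
bundle or a line bundle on a $(-1)$-curve.
\end{theorem}

In particular, a non-zero map $X\to Y$ of exceptional bundles with
$\mu(X)\geq\mu(Y)$ is an isomorphism. We refer to this fact as \emph{stability}.

\begin{lemma}\label{lem_slopes}
A helix is geometric if and only if, after a common shift, it consists of vector
bundles with $\mu(E_i)\leq\mu(E_{i+1})$ for all $i$. In that case, distinct
members of equal slope are orthogonal.
\end{lemma}

\begin{proof}
Let $\bH$ be geometric. Some member $E_j$ has non-zero rank, and after a shift it
is a bundle. If $E_i=S[s]$ with $S$ a sheaf, then for $p\gg0$ the space
$\Ext^\bullet(E_j,S\otimes\omega^{-p})$ is non-zero and lies in degree zero, so
$s=0$. Thus all members are sheaves, and
$\langle E_i,E_k\rangle=\chi(E_i,E_k)\geq0$ for $i<k<i+n$. If $E_i$ were torsion,
this would fail for the twist $E_k$ of $E_j$ in that range. So all members are
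bundles, and the same inequality orders their slopes.

Conversely, suppose that the slopes are ordered. For $j>i$, stability gives
$\Ext^2(E_i,E_j)=\Hom(E_j,E_i\otimes\omega)^*=0$. We prove that
$\Ext^1(E_i,E_j)=0$ for all $j>i-n$ by induction on $j$, the case $j\leq i$ being
part of the definition of a helix. Let $j>i$. If $\mu(E_i)=\mu(E_j)$, then
$j<i+n$, so $\chi(E_i,E_j)=\langle E_i,E_j\rangle=0$. Since $\Hom(E_i,E_j)=0$ by
stability, the two bundles are orthogonal. If $\mu(E_i)<\mu(E_j)$, take a smooth
anticanonical curve $C$. For an exceptional bundle $X$ we have
$\Ext^1(X,X\otimes\omega)=0$, so $X|_C$ is simple, hence semistable because $C$
has genus one. Therefore
$\Ext^1_C(E_i|_C,E_j|_C)=\Hom_C(E_j|_C,E_i|_C)^*=0$, and $\Ext^1(E_i,E_j)$ is a
quotient of $\Ext^1(E_i,E_{j-n})=0$.
\end{proof}

Until \S\ref{sec_final}, all geometric helices consist of bundles. By
Lemma~\ref{lem_slopes}, such a helix is determined by its set of members, up to
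rotation and orthogonal reordering.

\subsection{Tilting operations}\label{sec_tilts}
A thread $(E_1,\dots,E_n)$ has a dual full exceptional collection
$(F_n,\dots,F_1)$, given by the left mutations
$F_k=L_{E_1}\cdots L_{E_{k-1}}E_k$, and $\chi(E_k,F_l)=\delta_{kl}$
\cite[Lemma 2.5]{BS}. Hence, using Serre duality for the second identity, every
$\alpha\in K(Z)$ satisfies
\begin{equation}\label{eq_expand}
\alpha=\sum_k\chi(\alpha,F_k)E_k,\qquad
\alpha-\alpha\otimes\omega^{-1}=\sum_k\langle\alpha,F_k\rangle E_k .
\end{equation}
The thread is \emph{good} for $E_j$ if $\Hom^\bullet(F_k,F_j)$ for $k>j$, and
$\Hom^\bullet(F_j,F_k)$ for $k<j$, are concentrated in degree one. This is the
formulation used in \cite{Bou} for the height functions of \cite{BS}.

\begin{theorem}[{\cite[Theorem 7.4 and \S8]{BS}}]\label{thm_BS}
After an orthogonal reordering, any given member of a geometric helix lies in a
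thread that is good for it. If $(E_1,\dots,E_n)$ is good for $E_j$ and
$E_j^*:=F_j[-1]$, then
\[
(E_j^*,E_1,\dots,E_{j-1},E_{j+1},\dots,E_n)
\]
is a thread of a geometric helix.
\end{theorem}

Passing to this helix is the (left) \emph{tilt at} $E_j$, and the inverse
operation is a right tilt. The new helix shares members with the old one, so it
consists of bundles by Lemma~\ref{lem_slopes}. We write $\bH\sim\bH'$ for the
equivalence relation generated by rotations, orthogonal reorderings and tilts.

Set $c_{kl}=\langle F_k,F_l\rangle$. In a thread that is good for $E_j$, we have
$c_{kj}=-\chi(F_j,F_k)\geq0$ for $k<j$ and $c_{kj}=\chi(F_k,F_j)\leq0$ for $k>j$.
Taking $\alpha=E_j^*=-F_j$ in \eqref{eq_expand}, we obtain
\begin{equation}\label{eq_exchange}
E_j+E_j^*=\sum_k[c_{kj}]_+E_k,\qquad
E_j^*-E_j^*\otimes\omega^{-1}=\sum_kc_{kj}E_k .
\end{equation}
Comparing ranks in these two identities shows that
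\begin{equation}\label{eq_signs}
c_{kj}>0\text{ for some }k<j,\qquad c_{kj}<0\text{ for some }k>j .
\end{equation}

\subsection{The polytope of a helix}\label{sec_polytope}
Let $V=(\Pic(Z)\otimes\bR)/\bR K_Z$, a vector space of dimension $n-3$. For
$\alpha\in K(Z)$ put $\ov\alpha=(r(\alpha),c_1(\alpha))\in\bR\oplus V$. This
vector is unchanged by twisting.

\begin{definition}
The \emph{cone} $C(\bH)\subset\bR\oplus V$ of a geometric helix is the convex
cone generated by $\ov E_1,\dots,\ov E_n$. Its \emph{polytope} is
$\Delta(\bH)=\{p\in V\mid(1,p)\in C(\bH)\}$.
\end{definition}

The vectors $\ov E_k$ span $\bR\oplus V$. So $\Delta(\bH)$ has non-empty
interior, and the linear relations among the $\ov E_k$ form a space of dimension
two. The form \eqref{eq_skew} has rank two, so by \eqref{eq_expand} this space is
spanned by the relations
\begin{equation}\label{eq_relations}
\sum_kc_{kl}\ov E_k=0,\qquad 1\leq l\leq n .
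\end{equation}

\section{Intersection numbers and descent}\label{sec_descent}

In this section, we prove statement (A), which is Theorem~\ref{thm_overlap}
below.

\subsection{The intersection number}
For exceptional bundles $X$ and $Y$, define
\[
h(X,Y)=-\min_{k\in\bZ}\chi(X,Y\otimes\omega^k).
\]
This is unchanged by twisting either bundle, and symmetric by Serre duality.

\begin{lemma}\label{lem_h}
The minimum exists, and the following hold.
\begin{itemize}
\item[(i)] If $|\mu(X)-\mu(Y)|\leq\kappa$, then
$h(X,Y)=-\chi(X,Y)+r(X)r(Y)[\mu(Y)-\mu(X)]_+$.
\item[(ii)] If $Y$ is not a twist of $X$, then $h(X,Y)\geq0$.
\item[(iii)] In a thread of a geometric helix, $h(E_k,E_l)=-\delta_{kl}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\chi(X,Y)-\chi(X,Y\otimes\omega)=r(X)r(Y)(\mu(Y)-\mu(X))$. So the
minimum is attained at every twist of $Y$ with slope in
$[\mu(X)-\kappa,\mu(X)]$, and (i) follows. For (ii), replace $Y$ by such a twist.
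Then $\Hom(X,Y)$ and $\Ext^2(X,Y)=\Hom(Y,X\otimes\omega)^*$ vanish by stability,
so $h(X,Y)=\dim\Ext^1(X,Y)$. For (iii), take $k\geq l$ and apply (i) and
Lemma~\ref{lem_slopes}.
\end{proof}

We extend $h$ bilinearly to \emph{formal} real combinations of exceptional
bundles. It does not factor through $K(Z)$, and the next proposition controls the
sign of the error.

\subsection{The main inequality}

\begin{prop}\label{prop_key}
Let $(E_1,\dots,E_n)$ be a thread of a geometric helix that is good for $E_j$,
and let $G$ be an exceptional bundle. There is a formal combination
$A=\sum_ka_kE_k$ such that
\[
\ov A=\ov G,\qquad a_j=h(E_j^*,G),\qquad
h(A,Y)\leq h(G,Y)\ \text{ for every exceptional bundle }Y.
\]
\end{prop}

\begin{proof}
Write $r_k=r(E_k)$, $\mu_k=\mu(E_k)$, $c_k=c_{kj}$ and $h_k=h(G,E_k)$. Let
$t_0=\mu(E_j^*)$, $t_1=t_0+\kappa$ and $I=[t_0,t_1]$. By \eqref{eq_signs} we have
$1<j<n$, so Lemma~\ref{lem_slopes} for the tilted helix shows that $I$ contains
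$\mu_1$ and $\mu_n$, hence all $\mu_k$.

Twist $G$ so that $\mu(G)\in I$, choosing a member of the thread if $G$ belongs
to the helix. Put $a_k=\chi(G,F_k)$. Then $A=G$ in $K(Z)$ by \eqref{eq_expand},
and $a_j=-\chi(G,E_j^*)=h(G,E_j^*)$ by Lemma~\ref{lem_h}(i). It remains to prove
the inequality. If $G$ belongs to the helix, then $A=G$ as formal combinations
and there is nothing to prove. We may therefore assume that all $h_k\geq0$.

\smallskip
\emph{Step 1: two functions of the slope.}
Let $\xi=\sum_sx_sX_s$ be a formal combination of exceptional bundles with slopes
in $I$, whose class in $K(Z)$ is zero. Define a continuous piecewise linear
function on $\bR$ by
\[
f_\xi(t)=\sum_sx_s\,r(X_s)\,[t-\mu(X_s)]_+ .
\]
It vanishes for $t\leq t_0$, and also for $t\geq t_1$ because $\xi$ has rank and
degree zero. By Lemma~\ref{lem_h}(i),
\begin{equation}\label{eq_f}
h(\xi,Y)=r(Y)f_\xi(\mu(Y))\qquad\text{whenever }\mu(Y)\in I .
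\end{equation}
Let $f$ be the function of $G-A$. Let $y$ be the function of
$E_j^*-E_j^*\otimes\omega^{-1}-\sum_kc_kE_k$, which has class zero by
\eqref{eq_exchange}. Every $Y$ has a twist with slope in $I$, so we have to prove
that $f\geq0$. Taking $Y=E_k$ in \eqref{eq_f} and using Lemma~\ref{lem_h}(iii)
gives
\begin{equation}\label{eq_values}
r_kf(\mu_k)=h_k+a_k,\qquad r_ky(\mu_k)=c_k .
\end{equation}

\emph{Step 2: signs.}
The function $y$ vanishes at $t_0$, $\mu_j$ and $t_1$. By the signs of the $c_k$,
it is concave on $[t_0,\mu_j]$ and convex on $[\mu_j,t_1]$. By \eqref{eq_signs}
and \eqref{eq_values}, it is not identically zero on either interval. Hence
\[
y>0\ \text{ on }(t_0,\mu_j),\qquad y<0\ \text{ on }(\mu_j,t_1).
\]
Moreover, $f\geq0$ near each endpoint $t$ of $I$. Indeed $f(t)=0$, so
$-a_k=h_k\geq0$ whenever $\mu_k=t$. Thus $f$ is convex near $t$, and it vanishes
on one side of $t$.

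\smallskip
\emph{Step 3: comparison.}
The Wronskian $W=f'y-fy'$ is piecewise constant and vanishes outside $I$. Since
$f(t_0)=f(t_1)=0$, its jump at a point $t$ is
\[
\delta_{t,\mu(G)}\,r(G)y(t)+\sum_{k:\,\mu_k=t}\bigl(c_kr_kf(t)-a_kr_ky(t)\bigr)
=y(t)\Bigl(\delta_{t,\mu(G)}\,r(G)+\sum_{k:\,\mu_k=t}r_kh_k\Bigr),
\]
where we used \eqref{eq_values}. So $W$ is non-decreasing up to $\mu_j$ and
non-increasing afterwards, which forces $W\geq0$. As $(f/y)'=W/y^2$, the quotient
$f/y$ is non-decreasing on each of $(t_0,\mu_j)$ and $(\mu_j,t_1)$. By Step 2 it
is non-negative near $t_0$, hence on all of the first interval. It is
non-positive near $t_1$, hence on all of the second. In both cases $f\geq0$.
\end{proof}

\subsection{Helices with overlapping polytopes}

\begin{theorem}\label{thm_overlap}
If the interiors of $\Delta(\bH)$ and $\Delta(\bH')$ meet, then $\bH\sim\bH'$.
\end{theorem}

\begin{proof}
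Let $(G_1,\dots,G_n)$ be a thread of $\bH'$. Positive rational combinations of
the $\ov G_l$ are dense in $C(\bH')$. So there are integers $b_l>0$ such that the
formal combination $G=\sum_lb_lG_l$ satisfies $\ov G\in C(\bH)$. Consider the
integer
\[
N(\bH)=\sum_{k=1}^nh(E_k,G).
\]
By Lemma~\ref{lem_h}, it is at least $-\sum_lb_l$ for every geometric helix. We
may thus assume that $\bH$ minimizes $N$ among the equivalent helices whose cone
contains $\ov G$. We claim that every $G_l$ is then a member of $\bH$. The two
helices then have the same members, and the theorem follows.

Suppose that $G_1$, say, is not a member of $\bH$. The formal combinations
$A=\sum_ka_kE_k$ with $\ov A=\ov G$ form an affine plane $P$. The inequalities
$a_k\geq0$ cut out a non-empty, possibly degenerate, polygon $\Pi\subset P$,
which is compact because $\sum_ka_kr(E_k)$ is constant on $P$. The affine
function $h(-,G_1)$ is non-negative on $\Pi$ by Lemma~\ref{lem_h}(ii). Let $A^0$
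be a vertex of $\Pi$ where it is smallest. By Farkas' lemma,
$h(-,G_1)-h(A^0,G_1)$ is a non-negative combination of the coordinates $a_k$ that
vanish at $A^0$. Since $\dim P=2$, two of them suffice. So there are indices
$i,j$, possibly equal, and $\beta,\gamma\geq0$ with
\begin{equation}\label{eq_LP}
a^0_i=a^0_j=0,\qquad
h(A,G_1)\geq\beta a_i+\gamma a_j\quad\text{for all }A\in P .
\end{equation}

Choose a good thread for $E_j$. Its members agree with the $E_k$ up to order and
twist, which affects neither $h$ nor the vectors $\ov E_k$. Applying
Proposition~\ref{prop_key} to each $G_l$ and summing with weights $b_l$, we get a
point $A^j\in P$ with
\[
a^j_j=h(E_j^*,G),\qquad
h(A^j,Y)\leq h(G,Y)\ \text{ for every exceptional bundle }Y.
\]
Define $A^i\in P$ in the same way, and let $M=\frac12(A^i+A^j)$. Then
\[
h(M,G_1)\leq h(G,G_1)=-b_1<0 .
\]
By \eqref{eq_LP}, the $i$-th or the $j$-th coordinate of $M$ is negative, say the
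$j$-th. Since $a^i_j=-h(A^i,E_j)\geq-h(G,E_j)$, we conclude that
\[
h(E_j^*,G)-h(E_j,G)\leq a^j_j+a^i_j<0 .
\]
So the tilt at $E_j$ lowers $N$. Its cone still contains $\ov G$, because $A^0$
is a non-negative combination that does not involve $E_j$. This contradicts the
choice of $\bH$.
\end{proof}

\section{Covering by polytopes}\label{sec_cover}

In this section, we prove statement (B). We treat $\kappa\leq6$ in
Proposition~\ref{prop_low} and $\kappa\geq7$ in Proposition~\ref{prop_high}.

\subsection{Simply laced helices}\label{sec_examples}
Label the members of a geometric helix, taken up to twist, by $1,\dots,n$ in any
way. Labels follow the bundles under rotation and reordering, and $E_j^*$
inherits the label of $E_j$. The \emph{data} of a labelled helix are the matrix
$c=(c_{kl})$ and the vectors $\ov E_k$.

\begin{lemma}\label{lem_mutation}
Rotations and orthogonal reorderings do not change the data. The tilt at $E_j$
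fixes $\ov E_k$ for $k\neq j$, and acts by
\[
\ov E_j\mapsto-\ov E_j+\sum_k[c_{kj}]_+\ov E_k,\qquad
c_{kj}\mapsto-c_{kj},\qquad
c_{kl}\mapsto c_{kl}+[c_{kj}]_+c_{jl}+c_{kj}[c_{lj}]_+\quad(k,l\neq j).
\]
Tilting twice at the same label restores the data.
\end{lemma}

\begin{proof}
The classes $F_k$ form the basis dual to the classes $E_k$, so a reordering
inside a thread does not affect them. Since $F_1=E_1$, formula \eqref{eq_expand}
shows that passing to the next thread replaces $E_1$ by $E_1-\sum_kc_{1k}E_k$. It
therefore replaces $F_k$ by $F_k+c_{1k}F_1$, which preserves $c$. Likewise, by
\eqref{eq_exchange}, the tilt replaces $F_j$ by $-F_j$ and the other $F_k$ by
$F_k+[c_{kj}]_+F_j$. This gives the formulas. The last assertion follows from
$[t]_+-[-t]_+=t$ and \eqref{eq_relations}.
\end{proof}

We call a geometric helix \emph{simply laced} if $|c_{kl}|\leq1$ for all $k,l$.
Note that $c_{kl}=\det(v_k,v_l)$, where $v_k=(r(F_k),d(F_k))$. Put
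$w_k=(r(E_k),d(E_k))$. The identity $E_l=\sum_k\chi(E_k,E_l)F_k$ computes the
$v_k$ along a thread:
\begin{equation}\label{eq_recursion}
v_l=w_l-\sum_{k<l}\det(w_k,w_l)\,v_k .
\end{equation}

\begin{lemma}\label{lem_examples}
If $\kappa\leq6$, then $Z$ carries a simply laced geometric helix.
\end{lemma}

\begin{proof}
The surface $Z$ is an iterated blow-up of $\bP^2$. We construct full exceptional
collections of bundles as in the table below. An entry $d/r$ in lowest terms
stands for a bundle of rank $r$ and degree $d$, and exponents denote repetition.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\kappa&\text{slopes}&v_1,\dots,v_n\\ \hline
9&0,\ 3,\ 6&\\
8&0,\ 3,\ 5,\ 6&\\
7&0,\ 2,\ 3,\ 4,\ 5&\\
6&0,\ 1,\ 2,\ 3,\ 4,\ 5&(1,0),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1)\\
5&0,\ 1,\ 2,\ 3^2,\ 4^2&(1,0),\ (0,1),\ (-1,1),\ (-1,0)^2,\ (1,-1)^2\\
4&0,\ 1^2,\ 2^3,\ 3^2&(1,0),\ (0,1)^2,\ (-1,0)^3,\ (1,-1)^2\\
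3&0,\ 1^3,\ 2^3,\ 3^2&(1,0),\ (0,1)^3,\ (-1,-1)^3,\ (1,0)^2\\
2&0,\ 1^4,\ (3/2)^2,\ 2^3&(1,0),\ (0,1)^4,\ (-1,-1)^2,\ (1,0)^3\\
1&0^3,\ (1/3)^2,\ (1/2)^3,\ 1^3&(1,0)^3,\ (0,1)^2,\ (-1,-1)^3,\ (1,0)^3
\end{array}
\]
We use three operations on full exceptional collections.
\begin{itemize}
\item \emph{Mutation.} For an exceptional pair $(X,Y)$, the classes of $L_XY$ and
$R_YX$ are $Y-\langle X,Y\rangle X$ and $X-\langle X,Y\rangle Y$. An exceptional
object of non-zero rank is a shifted bundle, and we discard the shift.
\item \emph{Turning}, for collections of line bundles. Pass to the next thread of
the helix, and tensor by the inverse of its first member.
\item \emph{The blow-up $B_k$}, for collections that begin with $k$ line bundles
of degree zero. Blow up a point, with exceptional curve $e$. By \cite{Orlov},
$\cO_e(-1)$ followed by the pulled back collection is full and exceptional.
Mutate $\cO_e(-1)$ to the right through the first $k$ bundles. This inserts the
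entry $1/k$ after them and keeps the other entries.
\end{itemize}
Row $9$ is $(\cO,\cO(1),\cO(2))$. Each of the rows $8,7,6,5,4,3$ comes from the
one above it by $B_1$, followed by $2,2,0,3,3,0$ turns respectively. For row $2$,
apply $B_1$ to row $3$, and mutate the two bundles of slope $3$ to the left
through those of slope $2$. For row $1$, turn row $3$ once to get
$(0^3,1^3,2^3)$. Mutate the last three bundles to the left through the middle
three to get $(0^3,(1/2)^3,1^3)$, and apply $B_3$ twice.

In each row the slopes are non-decreasing and lie in $[0,\kappa]$, so the
collection generates a geometric helix by Lemma~\ref{lem_slopes}. The last column
follows from \eqref{eq_recursion}, and any two vectors in the same row have
determinant $0$ or $\pm1$.
\end{proof}

\subsection{Reflections}
Let $\mathcal A$ be the set of affine hyperplanes $\{p\in V\mid p\cdot D=m\}$,
where $m\in\bZ$ and $D\in\Pic(Z)$ satisfies $D\cdot K_Z=0$ and $0<-D^2\leq6$. By
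the Hodge index theorem there are finitely many such $D$, so $\mathcal A$ is
locally finite.

\begin{lemma}\label{lem_reflection}
Let $\kappa\leq6$, let $\bH$ be simply laced, and let $\tau$ be a facet of
$\Delta(\bH)$. Then:
\begin{itemize}
\item[(i)] $\tau$ lies in a hyperplane of $\mathcal A$;
\item[(ii)] there is a simply laced $\bH^\dagger\sim\bH$ whose polytope has
$\tau$ as a facet and lies on the other side of it.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a linear form on $\bR\oplus V$ that is non-negative on $C(\bH)$
and cuts out $\tau$, and put $u_k=\varphi(\ov E_k)$. By \eqref{eq_relations}, the
vectors $u\in\bR^n$ that come from linear forms are exactly those satisfying
\begin{equation}\label{eq_kernel}
\sum_ku_kc_{kl}=0\ \text{ for all }l,\qquad\text{or equivalently}\qquad
\sum_ku_kv_k=0 .
\end{equation}
As $\tau$ is a facet, $u$ spans an extremal ray of the cone of non-negative
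solutions. So the $v_k$ with $u_k>0$ form a minimal linearly dependent family in
$\bR^2$. No column of $c$ is zero, by \eqref{eq_signs}. Hence, after relabelling,
this family is either a pair $v_1,v_2$ pointing in opposite directions, or a
triple $v_1,v_2,v_3$ of pairwise independent vectors. For a pair, take $l$ with
$c_{1l}\neq0$ in \eqref{eq_kernel}, and for a triple take $l=1,2,3$. Since the
non-zero entries of $c$ are $\pm1$, the non-zero $u_k$ are equal. We scale them
to $1$.

(i) Let $\alpha=\sum_ku_kF_k$. It has rank and degree zero, and
$\varphi(\ov\beta)=\chi(\beta,\alpha)$ for all $\beta\in K(Z)$, as one checks on
the basis $E_k$. With $D=c_1(\alpha)$, formula \eqref{eq_RR} gives
\[
\varphi(1,p)=\chi(\cO_Z,\alpha)-p\cdot D,\qquad
-D^2=\chi(\alpha,\alpha)\leq3+3 .
\]
Finally $D\neq0$, since $\varphi(1,-)$ is not constant.

(ii) We follow the values $u_k$ of the fixed form $\varphi$ through tilts, using
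Lemma~\ref{lem_mutation}. In the case of a triple, $\{c_{13},c_{23}\}=\{1,-1\}$,
so the tilt at the label $3$ changes $u_3$ to $0$. In both cases we now have
$u=(1,1,0,\dots,0)$, and so $c_{12}=0$ by \eqref{eq_kernel}. The tilt at $2$ then
gives a helix $\bH'$, with data $(c',\ov E'_k)$, for which $u=(1,-1,0,\dots,0)$.

By \eqref{eq_kernel}, the first two rows of $c'$ are equal, so exchanging the
labels $1$ and $2$ preserves $c'$. The linear map
\[
s(x)=x-\varphi(x)\,(\ov E'_1-\ov E'_2)
\]
exchanges $\ov E'_1$ and $\ov E'_2$ and fixes the other $\ov E'_k$. Thus $\bH'$,
with these two labels exchanged, has data $(c',s(\ov E'_k))$. Tilt this
relabelled helix at $2$, and then at $3$ in the case of a triple. The rules of
Lemma~\ref{lem_mutation} are involutions and are linear in the vectors, so the
resulting helix $\bH^\dagger$ has data $(c,s(\ov E_k))$, where $(c,\ov E_k)$ are
the data of $\bH$. It is therefore simply laced, and $C(\bH^\dagger)=s(C(\bH))$.
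This proves (ii), because $s$ fixes $\ker\varphi$ pointwise and
$\varphi\circ s=-\varphi$.
\end{proof}

\begin{prop}\label{prop_low}
If $\kappa\leq6$, there is a geometric helix $\bH_0$ with
$V=\bigcup_{\bH\sim\bH_0}\Delta(\bH)$.
\end{prop}

\begin{proof}
Take $\bH_0$ from Lemma~\ref{lem_examples}, and let $\Omega$ be the union of the
polytopes of the simply laced helices $\bH\sim\bH_0$. By
Lemma~\ref{lem_reflection}(i), each of these polytopes is a union of closed
chambers of $\mathcal A$. Suppose that a chamber lies in $\Delta(\bH)$ and shares
a wall with a chamber $\sigma$. Either $\sigma\subset\Delta(\bH)$, or the wall
lies in a facet of $\Delta(\bH)$, and then $\sigma\subset\Delta(\bH^\dagger)$ by
Lemma~\ref{lem_reflection}(ii). Since $\mathcal A$ is locally finite, any two
chambers are joined by a finite chain of adjacent chambers. Hence $\Omega=V$.
\end{proof}

\subsection{Translations}

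\begin{prop}\label{prop_high}
If $\kappa\geq7$, there is a geometric helix $\bH_0$ with
$V=\bigcup_{\bH\sim\bH_0}\Delta(\bH)$.
\end{prop}

\begin{proof}
On $\bP^1\times\bP^1$, take the thread $(\cO,\cO(1,0),\cO(0,1),\cO(1,1))$. On the
blow-up of $\bP^2$ in $m\leq2$ points, with line class $\ell$ and exceptional
classes $e_i$, take
\[
(\cO,\cO(e_1),\dots,\cO(e_m),\cO(\ell),\cO(2\ell)),
\]
which comes from row $9$ by applying $B_1$ $m$ times. These threads generate
geometric helices $\bH_0$ by Lemma~\ref{lem_slopes}. For $\bP^2$ the space $V$ is
a point and we are done. In the other cases, let $\Lambda$ be the image of
$\Pic(Z)$ in $V$. Since $K_Z=0$ in $V$, we find:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
Z&\text{basis of }\Lambda&\Delta(\bH_0)&p\\ \hline
\bP^1\times\bP^1&c_1(\cO(1,0))&[-1,1]&0\\
m=1&\ell&[0,3]&1\\
m=2&e_1-\ell,\ e_2-\ell&\operatorname{conv}\{(0,0),(2,1),(2,2),(1,2)\}&(1,1)
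\end{array}
\]
In each case $p$ is an interior point of $\Delta(\bH_0)$, and $\Delta(\bH_0)$
contains $p+[0,1]^{\dim V}$.

Tensoring by a line bundle $L$ translates the polytope by $c_1(L)$. If the image
of $-c_1(L)$ in $\Lambda$ is zero or a basis vector, then
$p\in\Delta(\bH_0\otimes L)$. The interiors of the two polytopes then meet, and
$\bH_0\otimes L\sim\bH_0$ by Theorem~\ref{thm_overlap}. Such line bundles
generate $\Pic(Z)$, and tensoring respects $\sim$. Hence
$\bH_0\otimes L\sim\bH_0$ for all $L$, and the polytopes of these helices
cover~$V$.
\end{proof}

\section{Classification of geometric helices}\label{sec_final}

In this section, we combine the two previous sections to prove the main result.

\begin{proof}[Proof of Theorem \ref{thm_intro}]
Fix $\bH_0$ as in Proposition~\ref{prop_low} or Proposition~\ref{prop_high}, and
let $\bH$ be any geometric helix on $Z$. By Lemma~\ref{lem_slopes}, a shift makes
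$\bH$ a helix of bundles. Choose an interior point of $\Delta(\bH)$. It lies in
$\Delta(\bH')$ for some $\bH'\sim\bH_0$. The polytope $\Delta(\bH')$ is the
closure of its interior, so the interiors of $\Delta(\bH)$ and $\Delta(\bH')$
meet. Theorem~\ref{thm_overlap} gives $\bH\sim\bH'\sim\bH_0$. Thus every
geometric helix is connected to $\bH_0$ by rotations, shifts, orthogonal
reorderings and tilts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} M.~Bershtein, P.~Gavrylenko and A.~Marshakov,
\emph{Cluster integrable systems, $q$-Painlev\'e equations and their
quantization}, J. High Energy Phys. (2018), no.~2, 077.

\bibitem{Blanc} J.~Blanc,
\emph{Symplectic birational transformations of the plane},
Osaka J. Math. \textbf{50} (2013), 573--590.

\bibitem{Bou} P.~Bousseau,
\emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

\bibitem{BS} T.~Bridgeland and D.~Stern,
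\emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras},
Adv. Math. \textbf{224} (2010), 1672--1716.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky,
\emph{$Y$-systems and generalized associahedra},
Ann. of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem{Gor} A.~L.~Gorodentsev,
\emph{Exceptional bundles on surfaces with a moving anticanonical class},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{52} (1988), 740--757.

\bibitem{HK} P.~Hacking and A.~Keating,
\emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix
by W.~Lutz, Geom. Topol. \textbf{26} (2022), 3747--3833.

\bibitem{HP} L.~Hille and M.~Perling,
\emph{Exceptional sequences of invertible sheaves on rational surfaces},
Compos. Math. \textbf{147} (2011), 1230--1280.

\bibitem{KN} B.~V.~Karpov and D.~Yu.~Nogin,
\emph{Three-block exceptional collections over del Pezzo surfaces},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{62} (1998), no.~3, 3--38.

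\bibitem{KNP} A.~Kasprzyk, B.~Nill and T.~Prince,
\emph{Minimality and mutation-equivalence of polygons},
Forum Math. Sigma \textbf{5} (2017), e18.

\bibitem{KO} S.~A.~Kuleshov and D.~O.~Orlov,
\emph{Exceptional sheaves on del Pezzo surfaces},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58} (1994), no.~3, 53--87.

\bibitem{Lutz} W.~Lutz,
\emph{Mirrors to del Pezzo surfaces and the classification of $T$-polygons},
SIGMA \textbf{20} (2024), 095.

\bibitem{Miz} Y.~Mizuno,
\emph{$q$-Painlev\'e equations on cluster Poisson varieties via toric geometry},
Selecta Math. (N.S.) \textbf{30} (2024), Paper No.~19.

\bibitem{Miz2} Y.~Mizuno,
\emph{Cluster realization of $q$-Painlev\'e symmetries revisited},
arXiv:2612.17090.

\bibitem{NvdB} A.~Nordskova and M.~Van den Bergh,
\emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem{Orlov} D.~O.~Orlov,
\emph{Projective bundles, monoidal transformations, and derived categories of
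coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\end{thebibliography}

\end{document}
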